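# Large Deviations for Poisson Flat Processes and Poisson Hyperplane Tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poisson processes of lines, planes and, more generally, $k$-dimensional flats in $\mathbb R^d$ are basic models of stochastic geometry. For Poisson processes of points, a classical process-level principle describes the large deviations of all local statistics. The usual proofs do not extend to flats, because each flat crosses the whole observation window and distant regions remain dependent. We prove a process-level large deviation principle for all $1\le k<d$. In a window of size $R$ it has speed $R^{d-k}$, and its rate function is finite only on mixtures of stationary Poisson flat processes. Our only assumption is a condition on the directions, which is also necessary. We then determine the sharp cost of leaving this class of mixtures. In the isotropic case it is $k\log R$ for each flat that must be deleted to return to the class. As an application we obtain the large deviation principle for the empirical distribution of the cells of a Poisson hyperplane tessellation, and in particular for the number of triangles in a Poisson line tessellation.

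## 1 Introduction

Random systems of affine subspaces serve as models for fibrous materials, fracture planes and road networks. Lines in space-time describe the trajectories of an ideal gas. In codimension one a Poisson system of flats cuts space into convex polytopes, and the resulting tessellation is one of the most studied random mosaics [20]. Spatial averages over a large window, such as the number of triangular cells per unit area, obey a law of large numbers. We study the probabilities of deviations from this law.

For Poisson processes of points such questions are well understood. Georgii and Zessin [8] proved a large deviation principle at volume speed for the empirical field, which is the law of the configuration seen from a uniform point of the window. Principles for many geometric functionals were obtained later, for example in [12, 21]. This theory rests on the independence of disjoint regions.

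That independence is lost for flats of positive dimension. A window of size $R$ meets only about $R^{d-k}$ flats, and these determine all of its roughly $R^d$ local pictures. Central limit theorems for intersection counts were proved in [10, 19]. Statistics that are sums over tuples of flats, such as the number of vertices, are $U$-statistics, for which moderate deviations [22] and concentration inequalities [2] are available. For Poisson cylinders there are Cramér-type estimates for the covered volume [11], and concentration inequalities for the volume and the intrinsic volumes [1]. To our knowledge the literature contains no large deviation principle for the empirical field or for the distribution of cells, even for isotropic lines in the plane. The number of triangles already shows the difficulty. Three lines form a cell only if no other line cuts it, so this count depends on the microscopic arrangement of the lines.

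One might expect a deviation to be produced by changing the intensity on the scale of the window, with the flats remaining locally Poisson. A similar picture underlies the bulk deviations of random interlacements [17, 23]. To justify it one must exclude all configurations that are not locally mixtures of Poisson processes. Such configurations exist, as Kallenberg's counterexample [14] to Davidson's conjecture [6] shows even in the absence of parallel lines. The problem is to find how unlikely they are.

We solve this problem under the assumption that no fixed nonzero vector is orthogonal to a positive fraction of the flats. Theorem 3.4 gives the large deviation principle for the empirical field. Theorem 3.5 identifies the second, higher speed at which the locally Poisson structure can be destroyed, together with the sharp constant. Theorem 3.6 shows that the assumption is necessary for the principle to hold with this rate function. We do not determine what replaces it when the assumption fails. Theorem 4.1 treats the cells of hyperplane tessellations.

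We give the flats artificial arrival times and use the variational representation of [5], which turns exponential estimates into statements about processes with a controlled intensity. The main estimate for these processes has two ingredients.

* The local compensator varies slowly in space, whatever the control. This is proved by the Fourier argument behind the velocity averaging lemmas of kinetic theory [7, 9].
* The local exponential martingales average to one over mesoscopic balls, because each flat comes close to only a small fraction of such a ball.

Deducing a Cox property from the invariance of a conditional intensity goes back to Papangelou [18] and Kallenberg [13], and Poisson approximation through compensators is classical [3]. The resulting bound plays the role of the superexponential estimate in hydrodynamic limits [16].

Section 2 recalls the tools that we need and describes the model. Section 3 states and proves the results on empirical fields. Section 4 is devoted to tessellations, and two routine lemmas are proved in the Appendix.

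We write $B(x,r)$ for a closed Euclidean ball, $\lambda_d$ for Lebesgue measure on $\mathbb R^d$, and $\lambda_E$ for Lebesgue measure on a flat $E$. The integral of $f$ with respect to a measure $\nu$ is $\nu(f)$. Nonnegative continuous functions with compact support form the class $C_c^+$. Constants $c,C\in(0,\infty)$ may change from line to line, but never depend on $R$. A *rate function* $I$ on a Polish space is a $[0,\infty]$-valued function with compact sublevel sets. Random variables $U_R$ satisfy the *large deviation principle* (LDP) with speed $N=N(R)$ and rate function $I$ if, for all Borel sets $B$,
$$
-\inf_{B^\circ}I\le\liminf_{R\to\infty}\frac1N\log\mathbb P(U_R\in B)\le\limsup_{R\to\infty}\frac1N\log\mathbb P(U_R\in B)\le-\inf_{\bar B}I .
$$

## 2 Preliminaries

### 2.1 Controlled Poisson Measures

Let $\mu$ be a Radon measure on a locally compact Polish space $\mathbb X$. Let $\bar\zeta$ be a Poisson random measure on $[0,1]\times\mathbb X\times[0,\infty)$ with intensity $dt\,\mu(dE)\,dr$, equipped with its completed natural filtration. A *control* is a nonnegative predictable function $\varphi(t,E)$. It defines the point measure
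$$
\zeta^\varphi(B)=\bar\zeta\{(t,E,r):(t,E)\in B,\ r\le\varphi(t,E)\},
$$
whose compensator is $\varphi\,dt\,d\mu$. Note that $\varphi'\le\varphi$ implies $\zeta^{\varphi'}\le\zeta^\varphi$. Put
$$
\ell(r)=r\log r-r+1,\qquad \mathcal L(\varphi)=\int_0^1\!\!\int\ell(\varphi)\,d\mu\,dt,\qquad \bar\varphi(E)=\int_0^1\varphi(t,E)\,dt .
$$
The tangent lines of the convex function $\ell$ at $e$ and at $q>1$ give
$$
r\le\ell(r)+2,\qquad (r-q)^+\log q\le\ell(r),\qquad r\ge0. \tag{2.1}
$$
The following representation is due to Budhiraja, Dupuis and Maroulas [5].

**Theorem 2.1.** *For $N>0$ and every bounded measurable functional $G$,*
$$
\log\mathbb E\,e^{G(\zeta^N)}=\sup_\varphi\mathbb E\big[G(\zeta^{N\varphi})-N\mathcal L(\varphi)\big],
$$
*where the supremum is over controls with $\mathbb E\mathcal L(\varphi)<\infty$.*

### 2.2 A Criterion for the Large Deviation Principle

Let $S^n$ be the set of deterministic $\varphi\ge0$ with $\mathcal L(\varphi)\le n$. It is compact for vague convergence of the measures $\varphi\,dt\,d\mu$. The next criterion comes from [5]. The fact that bounded controls suffice is shown by Budhiraja, Chen and Dupuis [4, Theorem 2.4].

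**Theorem 2.2.** *Let $\mathcal G^N$, $N>0$, be measurable maps from the Radon measures on $[0,1]\times\mathbb X$ to a Polish space $\mathbb U$, and let $\mathcal G:\bigcup_nS^n\to\mathbb U$. Assume the following for every $n$.*

*(a) The map $\mathcal G$ is continuous on $S^n$.*

*(b) Whenever $\varphi_N$ are $S^n$-valued controls, each of them bounded, that converge in distribution to $\varphi$ as $N\to\infty$, the variables $\mathcal G^N(\zeta^{N\varphi_N})$ converge in distribution to $\mathcal G(\varphi)$.*

*Then $\mathcal G^N(\zeta^N)$ satisfies the LDP with speed $N$ and rate function $u\mapsto\inf\{\mathcal L(\varphi):\mathcal G(\varphi)=u\}$.*

### 2.3 Poisson Flat Processes

Fix $1\le k<d$, and write throughout
$$
m=d-k,\qquad N=R^m .
$$
Let $\mathbb G$ be the Grassmannian of $k$-dimensional linear subspaces of $\mathbb R^d$. For $L\in\mathbb G$, let $p_L$ and $\pi_L$ be the orthogonal projections onto $L$ and $L^\perp$. The space $\mathbb A$ of $k$-flats consists of the sets $E=L+z$ with $z\in L^\perp$. The subsets $\mathbb A_r=\{L+z:|z|\le r\}$ are compact. For every flat $E$, every $x$ and all $r,r'>0$,
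$$
\lambda_d\{y\in B(x,r'):\operatorname{dist}(y,E)\le r\}\le C\,r^m(r')^k. \tag{2.2}
$$

Let $\mathcal N$ be the space of locally finite counting measures on $\mathbb A$, with the vague topology. Give $\mathcal P(\mathcal N)$, the space of probability measures on $\mathcal N$, the weak topology. For a finite measure $\nu$ on $\mathbb G$, let $\Pi_\nu\in\mathcal P(\mathcal N)$ be the law of the Poisson process with intensity $\lambda_{L^\perp}(dz)\,\nu(dL)$. These are the stationary Poisson flat processes. We denote by $\mathcal C$ the set of all mixtures of the laws $\Pi_\nu$.

We fix a probability measure $Q$ on $\mathbb G$, set $\mu(dE)=\lambda_{L^\perp}(dz)\,Q(dL)$, and let $\eta$ have law $\Pi_Q$. Other intensities reduce to this one by a dilation. We also fix a convex body $W$ of volume one, and radii $r_0,r_1>0$, such that
$$
B(0,2r_0)\subset W\subset B(0,r_1-2).
$$
The norm of $L^p(\mathbb A_{r_1},\mu)$ is denoted by $\|\cdot\|_p$. The *macroscopic empirical measure* and the *empirical field* of $\xi\in\mathcal N$ are
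$$
Y_R(\xi)=\frac1N\sum_{E\in\xi}\delta_{E/R},\qquad Z_R(\xi)=\int_W\delta_{\xi-Rx}\,dx ,
$$
where $\xi-y$ is obtained by translating every flat by $-y$. The first takes values in the Radon measures on $\mathbb A$ with the vague topology, and the second in $\mathcal P(\mathcal N)$.

For $h\in C_c^+(\mathbb A)$, let $e_h(\xi)=e^{-\xi(h)}$, and choose $r_h\ge1$ with $\operatorname{supp}h\subset\mathbb A_{r_h}$. Then
$$
\Pi_\nu(e_h)=e^{-\nu(\bar f)},\qquad\text{where } f=1-e^{-h},\quad \bar f(L)=\int_{L^\perp}f(L+w)\,dw. \tag{2.3}
$$
Fix a countable family $\mathcal H=\{h_1,h_2,\dots\}\subset C_c^+(\mathbb A)$ that is closed under sums, positive rational multiples and rational translations. We also require that, for rational $r>0$, every function in $C_c^+(\mathbb A)$ vanishing off $\mathbb A_r$ is a uniform limit of members of $\mathcal H$ vanishing off $\mathbb A_r$. Define
$$
\varrho(P,P')=\sum_j2^{-j}\,|P(e_{h_j})-P'(e_{h_j})|.
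$$

**Lemma 2.3.** *The function $\varrho$ is a metric for the weak topology of $\mathcal P(\mathcal N)$.*

The proof is in the Appendix. If $\xi'$ is obtained from $\xi$ by deleting $J$ flats, then (2.2) gives
$$
|Z_R(\xi)(e_h)-Z_R(\xi')(e_h)|\le C_h\,J/N. \tag{2.4}
$$
Finally, take $\mathbb X=\mathbb A$ in Section 2.1 and define the controlled flat process
$$
\eta_R^\varphi=\sum_{(t,E)\in\zeta^{N\varphi}}\delta_{RE}.
$$
Dilation by $R$ maps $N\mu$ to $\mu$. Hence $\eta^\varphi_R$ has the law of $\eta$ when $\varphi\equiv1$.

## 3 Large Deviations of the Empirical Field

We begin with the assumption on the directions.

**Condition 3.1 (Nondegeneracy).** *For every unit vector $u$, we have $Q\{L:L\perp u\}=0$.*

To quantify it, put
$$
\omega(s)=\sup_{|u|=1}Q\{L:|p_Lu|\le s\},\qquad b_R=-\log\omega(1/R).
$$

**Remark 3.2.** For hyperplanes, Condition 3.1 says that $Q$ has no atoms. If $Q$ is rotation invariant, then $|p_Lu|^2$ has the beta distribution with parameters $k/2$ and $m/2$. In that case the condition holds and $b_R=k\log R+O(1)$.

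The following lemma is also proved in the Appendix.

**Lemma 3.3.** *For $s>0$ and $t\ge1$, we have $\omega(ts)\le Ct^d\omega(s)$. In particular $0\le b_R\le d\log R+C$ for $R\ge1$. Under Condition 3.1, $b_R\to\infty$. Otherwise $b_R$ is bounded.*

For a locally $\mu$-integrable function $g:\mathbb A\to[0,\infty)$, define
$$
Q_x^g(dL)=g(L+x)\,Q(dL),\qquad \Phi(g)=\int_W\Pi_{Q_x^g}\,dx,\qquad H(g)=\int\ell(g)\,d\mu .
$$
Thus $Q_x^g$ records the directions of the flats through $x$ when the macroscopic intensity is $g\mu$. By Fubini's theorem it is finite for almost every $x$, so $\Phi(g)\in\mathcal C$.

**Theorem 3.4.** *Assume Condition 3.1. The pair $(Y_R(\eta),Z_R(\eta))$ satisfies the LDP with speed $R^{d-k}$. Its rate function equals $H(g)$ at points of the form $(g\mu,\Phi(g))$, and is infinite elsewhere. In particular, $Z_R(\eta)$ satisfies the LDP in $\mathcal P(\mathcal N)$ with speed $R^{d-k}$ and rate function*
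$$
I(P)=\inf\{H(g):\Phi(g)=P\}.
$$

The next theorem describes deviations from $\mathcal C$. For $\varepsilon>0$, let $D_R^\varepsilon(\xi)$ be the least number of flats whose deletion from $\xi$ leaves a configuration $\xi'$ with $\varrho(Z_R(\xi'),\mathcal C)<\varepsilon$.

**Theorem 3.5.** *Assume Condition 3.1. For every $a>0$,*
$$
\lim_{\varepsilon\downarrow0}\liminf_{R\to\infty}\frac{\log\mathbb P(D_R^\varepsilon(\eta)\ge aN)}{Nb_R}
=\lim_{\varepsilon\downarrow0}\limsup_{R\to\infty}\frac{\log\mathbb P(D_R^\varepsilon(\eta)\ge aN)}{Nb_R}=-a .
$$
*Moreover, for every sufficiently small $\varepsilon>0$ there are $c,C$ such that, for large $R$,*
$$
e^{-CNb_R}\le\mathbb P\big(\varrho(Z_R(\eta),\mathcal C)\ge\varepsilon\big)\le e^{-cNb_R}.
$$

In the isotropic case $Nb_R\sim kR^{d-k}\log R$. The theorem implies that the empirical field approaches $\mathcal C$ even after conditioning on arbitrary events of probability $e^{-o(Nb_R)}$.

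**Theorem 3.6.** *If Condition 3.1 fails, there are $\varepsilon>0$ and $C$ such that $\mathbb P(\varrho(Z_R(\eta),\mathcal C)\ge\varepsilon)\ge e^{-CN}$ for large $R$. Consequently the conclusion of Theorem 3.4 holds if and only if Condition 3.1 holds.*

Section 3.1 contains the estimate on which Theorems 3.4 and 3.5 rest. The theorems are proved in Sections 3.2 and 3.3.

### 3.1 A Local Poisson Estimate

We first prove an averaging lemma in the manner of [7, 9]. Write $g_L(z)=g(L+z)$ for $z\in L^\perp$.

**Lemma 3.7.** *Let $(\sigma_L)$ be a measurable family of signed measures, where $\sigma_L$ is supported in $L^\perp\cap B(0,\delta)$, has total mass zero, and has total variation at most one. For $g\in L^1(\mu)\cap L^2(\mu)$ and $s\ge1$,*
$$
\int_W\Big|\int(\sigma_L*g_L)(\pi_Lx)\,Q(dL)\Big|\,dx\le C\Big(\delta s\,\|g\|_{L^1(\mu)}+\omega(1/s)^{1/2}\|g\|_{L^2(\mu)}\Big),
$$
*where $C$ depends only on $d$ and $W$.*

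**Proof.** Let $\kappa$ be a radial Schwartz function on $\mathbb R^m$ with $0\le\hat\kappa\le1$ and $\hat\kappa=1$ on $B(0,2)$. Regard $\kappa_s=s^m\kappa(s\,\cdot)$ as a function on each $L^\perp$, and split
$$
\sigma_L*g_L=u_L+u_L',\qquad u_L=\sigma_L*\kappa_s*g_L .
$$
Since $\sigma_L$ has mass zero, $\|\sigma_L*\kappa_s\|_{L^1}\le\delta s\|\nabla\kappa\|_{L^1}$. The sections of $W$ by flats have bounded $k$-volume. Hence the functions $u_L$ contribute at most $C\delta s\|g\|_{L^1(\mu)}$.

The remaining part satisfies $\|u_L'\|_{L^2}\le\|g_L\|_{L^2}$, and its Fourier transform vanishes on $B(0,2s)$. Choose a Schwartz function $\chi$ on $\mathbb R^d$ such that $|\chi|\ge1$ on $W$ and $\hat\chi$ is supported in $B(0,1)$. Put $v_L(x)=\chi(x)u_L'(\pi_Lx)$. Then $\|v_L\|_{L^2(\mathbb R^d)}\le C\|g_L\|_{L^2}$, and
$$
\hat v_L(\vartheta)=c\int_{L^\perp}\hat\chi(\vartheta-\vartheta')\,\widehat{u_L'}(\vartheta')\,d\vartheta' .
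$$
This vanishes unless $|p_L\vartheta|\le1$ and $|\vartheta|\ge s$. So for each $\vartheta$, the set of $L$ with $\hat v_L(\vartheta)\neq0$ has $Q$-measure at most $\omega(1/s)$. The Cauchy–Schwarz inequality gives
$$
\Big|\int\hat v_L(\vartheta)\,Q(dL)\Big|^2\le\omega(1/s)\int|\hat v_L(\vartheta)|^2\,Q(dL).
$$
By Plancherel's theorem, $\|\int v_L\,Q(dL)\|_{L^2}\le C\omega(1/s)^{1/2}\|g\|_{L^2(\mu)}$. Since $|\chi|\ge1$ on $W$, this bounds the contribution of the functions $u'_L$. ∎

Fix $h\in C_c^+(\mathbb A)$, with $f$ and $\bar f$ as in (2.3). Constants may now depend on $h$. Define
$$
A_Rg(x)=N\int f(R(E-x))\,g(E)\,\mu(dE),\qquad Ag(x)=\int\bar f(L)\,g(L+x)\,Q(dL).
$$
By (2.3) and Fubini's theorem,
$$
\Phi(g)(e_h)=\int_We^{-Ag(x)}dx,\qquad \int_W|Ag(x+y)|\,dx\le C\|g\|_1\quad\text{for }|y|\le1. \tag{3.1}
$$
A change of variables gives
$$
A_Rg(x+y)=\int\!\!\int_{L^\perp}f(L+w)\,g_L(\pi_Lx+\pi_Ly+w/R)\,dw\,Q(dL).
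$$
Suppose that $R\ge r_h$, $1/R\le\delta\le1$ and $|y|\le\delta$. Then $A_Rg(x+y)-Ag(x)$ has the form considered in Lemma 3.7, with measures of mass zero and bounded total variation that are supported in $B(0,(1+r_h)\delta)$. For $x\in W$ it involves only the values of $g$ on $\mathbb A_{r_1}$. Therefore
$$
\int_W|A_Rg(x+y)-Ag(x)|\,dx\le C\big(\delta s\|g\|_1+\omega(1/s)^{1/2}\|g\|_2\big). \tag{3.2}
$$
In the same way, for $|y|\le\delta\le1$,
$$
\int_W|Ag(x+y)-Ag(x)|\,dx\le C\big(\delta s\|g\|_1+\omega(1/s)^{1/2}\|g\|_2\big). \tag{3.3}
$$

**Proposition 3.8.** *There is $C=C(d,W,h)$ such that, for every bounded control $\varphi$ and all $R\ge r_h$, $\beta>0$, $s\ge1$ and $\delta\in[1/R,1]$,*
$$
\mathbb E\big|Z_R(\eta_R^\varphi)(e_h)-\Phi(\bar\varphi)(e_h)\big|
\le2e^{-\beta}+Ce^\beta\Big[(\delta R)^{-m/2}+\delta+\delta s\,\mathbb E\|\bar\varphi\|_1+\omega(1/s)^{1/2}\,\mathbb E\|\bar\varphi\|_2\Big].
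$$

**Proof.** Write $\zeta=\zeta^{N\varphi}$ and $\tilde\zeta=\zeta-N\varphi\,dt\,d\mu$. For $x\in\mathbb R^d$ let
$$
X_t(x)=\exp\Big(-\int_{[0,t]\times\mathbb A}h(R(E-x))\,d\zeta\Big),\qquad
\Lambda_t(x)=N\int_0^t\!\!\int f(R(E-x))\,\varphi(r,E)\,\mu(dE)\,dr .
$$
Thus $Z_R(\eta_R^\varphi)(e_h)=\int_WX_1(x)\,dx$ and $\Lambda_1=A_R\bar\varphi$. The process $\Lambda_t(x)$ is continuous and nondecreasing in $t$. Set
$$
\tau(x)=1\wedge\inf\{t:\Lambda_t(x)\ge\beta\},\qquad M_t(x)=X_{t\wedge\tau(x)}(x)\,e^{\Lambda_{t\wedge\tau(x)}(x)} .
$$
A point $(t,E)$ of $\zeta$ multiplies $X(x)$ by $1-f(R(E-x))$. Hence
$$
M_t(x)=1-\int_{[0,t]\times\mathbb A}1_{\{r\le\tau(x)\}}M_{r-}(x)\,f(R(E-x))\,\tilde\zeta(dr\,dE). \tag{3.4}
$$
So $M(x)$ is a martingale with mean one and values in $[0,e^\beta]$.

*Step 1: replacing $X$ by $M$.* We have $X_{\tau(x)}(x)=M_1(x)e^{-(\Lambda_1(x)\wedge\beta)}$. Considering the cases $\tau(x)=1$ and $\tau(x)<1$ separately, we also get
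$$
0\le X_{\tau(x)}(x)-X_1(x)\le e^{-\beta}M_1(x).
$$
With $\alpha(x)=e^{-(A\bar\varphi(x)\wedge\beta)}$, it follows that
$$
|X_1(x+y)-M_1(x+y)\alpha(x)|\le e^{-\beta}M_1(x+y)+e^\beta|A_R\bar\varphi(x+y)-A\bar\varphi(x)|. \tag{3.5}
$$

*Step 2: averaging the martingales.* Let $\langle\cdot\rangle$ denote the average over $y\in B(0,\delta)$. Fix $x$. The integrals in (3.4) are pathwise absolutely convergent, so
$$
\langle M_1(x+y)\rangle=1-\int U\,d\tilde\zeta,\qquad U(t,E)=\big\langle1_{\{t\le\tau(x+y)\}}M_{t-}(x+y)f(R(E-x-y))\big\rangle .
$$
The function $U$ is predictable. By (2.2), $0\le U\le Ce^\beta(\delta R)^{-m}$. Since $M_{t-}\le e^{\Lambda_t}$,
$$
\int_0^1\!\!\int U\,N\varphi\,d\mu\,dt=\Big\langle\int_0^{\tau(x+y)}M_{t-}(x+y)\,d\Lambda_t(x+y)\Big\rangle\le e^\beta .
$$
The isometry for compensated integrals now gives
$$
\mathbb E\big(\langle M_1(x+y)\rangle-1\big)^2=\mathbb E\int_0^1\!\!\int U^2N\varphi\,d\mu\,dt\le Ce^{2\beta}(\delta R)^{-m}. \tag{3.6}
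$$

*Step 3: conclusion.* We compare successively the five quantities
$$
\int_WX_1(x)\,dx,\quad\int_W\langle X_1(x+y)\rangle\,dx,\quad\int_W\langle M_1(x+y)\rangle\alpha(x)\,dx,\quad\int_W\alpha(x)\,dx,\quad\Phi(\bar\varphi)(e_h).
$$
The first difference is at most $C\delta$, because $\lambda_d(W\triangle(W+y))\le C|y|$. By (3.5) and (3.2), the second has expected modulus at most
$$
e^{-\beta}+Ce^\beta\big(\delta s\,\mathbb E\|\bar\varphi\|_1+\omega(1/s)^{1/2}\,\mathbb E\|\bar\varphi\|_2\big).
$$
By (3.6) and $0\le\alpha\le1$, the third has expected modulus at most $Ce^\beta(\delta R)^{-m/2}$. The fourth is at most $e^{-\beta}$ by (3.1). ∎

We will apply the proposition to truncated controls. For $q>1$, let $\varphi^q=\varphi\wedge q$, and let $\bar\varphi^q$ be its time average. The configuration $\eta_R^{\varphi^q}$ is obtained from $\eta_R^\varphi$ by deleting some number $J$ of flats. By (2.1),
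$$
\mathbb EJ=N\,\mathbb E\int_0^1\!\!\int(\varphi-q)^+d\mu\,dt\le\frac{N\,\mathbb E\mathcal L(\varphi)}{\log q},\qquad
\|\bar\varphi-\bar\varphi^q\|_1\le\frac{\mathcal L(\varphi)}{\log q}. \tag{3.7}
$$

### 3.2 Proof of Theorem 3.4

Assume Condition 3.1, so that $\omega(s)\to0$ as $s\to0$. We verify the two hypotheses of Theorem 2.2 with $\mathcal G(\varphi)=(\bar\varphi\mu,\Phi(\bar\varphi))$.

**Proposition 3.9.** *The map $\mathcal G$ is continuous on each $S^n$.*

**Proof.** Let $\varphi_j\to\varphi$ in $S^n$. Then $\bar\varphi_j\mu\to\bar\varphi\mu$ vaguely. By (3.1), it suffices to prove that $A\bar\varphi_j\to A\bar\varphi$ in $L^1(W)$ for each $h$.

Let $\rho_\delta$ be a continuous probability density supported in $B(0,\delta)$, where $\delta\le1$. Set
$$
A^\delta g(x)=\int\rho_\delta(y)Ag(x+y)\,dy=\int\bar f(L)\Big(\int_E\rho_\delta(y-x)\,\lambda_E(dy)\Big)g(E)\,\mu(dE),
$$
where $L$ is the direction of $E$. For $x\in W$, the factor multiplying $g(E)$ is continuous in $E$, supported in $\mathbb A_{r_1}$, and bounded uniformly in $x$. Also $\sup_j\|\bar\varphi_j\|_1<\infty$ by (2.1). Hence $A^\delta\bar\varphi_j\to A^\delta\bar\varphi$ pointwise and boundedly on $W$.

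Next use (3.1), (3.7) and (3.3) with $s=\delta^{-1/2}$. They give, uniformly over $\psi\in S^n$,
$$
\|A^\delta\bar\psi-A\bar\psi\|_{L^1(W)}\le C\Big(\frac n{\log q}+q\,\delta^{1/2}+q\,\omega(\delta^{1/2})^{1/2}\Big).
$$
The right side is arbitrarily small if we first take $q$ large and then $\delta$ small. ∎

**Proposition 3.10.** *Let $\varphi_R$ be $S^n$-valued controls that converge in distribution to $\varphi$. Then*
$$
\big(Y_R(\eta_R^{\varphi_R}),\,Z_R(\eta_R^{\varphi_R}),\,\varphi_R\big)\ \longrightarrow\ \big(\bar\varphi\mu,\,\Phi(\bar\varphi),\,\varphi\big)\quad\text{in distribution.}
$$

**Proof.** For a continuous function $\psi$ on $\mathbb A$ with compact support, (2.1) gives
$$
\mathbb E\big(Y_R(\eta_R^{\varphi_R})(\psi)-\mu(\bar\varphi_R\psi)\big)^2=N^{-1}\,\mathbb E\,\mu(\bar\varphi_R\psi^2)\le C/N .
$$
Now apply Proposition 3.8 to $\varphi_R\wedge q$, with $\delta=R^{-1/2}$ and $s=R^{1/4}$. For fixed $q$, the expression in square brackets tends to zero. Together with (2.4), (3.1) and (3.7), this yields
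$$
\limsup_{R\to\infty}\mathbb E\big|Z_R(\eta_R^{\varphi_R})(e_h)-\Phi(\bar\varphi_R)(e_h)\big|\le2e^{-\beta}+\frac{Cn}{\log q}.
$$
Let $\beta,q\to\infty$. We find that the distance between $(Y_R(\eta_R^{\varphi_R}),Z_R(\eta_R^{\varphi_R}))$ and $\mathcal G(\varphi_R)$ tends to zero in probability. Here we use $\varrho$ on the second coordinate, and on the first a metric defined by countably many test functions. Proposition 3.9 and the continuous mapping theorem finish the proof. ∎

**Proof of Theorem 3.4.** By Propositions 3.9 and 3.10, Theorem 2.2 applies. Jensen's inequality gives $\inf\{\mathcal L(\varphi):\bar\varphi=g\}=H(g)$, with the infimum attained at the time-independent control. This identifies the rate function of the pair. The last assertion follows from the contraction principle. ∎

### 3.3 Proofs of Theorems 3.5 and 3.6

For the upper bound we truncate the controls at a level that grows with $R$.

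**Proposition 3.11.** *Under Condition 3.1, for all $a,\varepsilon>0$,*
$$
\limsup_{R\to\infty}\frac1{Nb_R}\log\mathbb P\big(D_R^\varepsilon(\eta)\ge aN\big)\le-a .
$$

**Proof.** Fix $\theta\in(0,1)$, and put
$$
G(\xi)=\theta b_R\,\big(D_R^\varepsilon(\xi)\wedge aN\big),\qquad \Xi_R=\log\mathbb Ee^{G(\eta)}\ge0 .
$$
By Theorem 2.1 there is a control $\varphi$, depending on $R$, with
$$
\Xi_R\le1+\mathbb E\big[G(\eta_R^\varphi)-N\mathcal L(\varphi)\big]. \tag{3.8}
$$
In particular $\mathbb E\mathcal L(\varphi)\le ab_R+1$.

Take $q=e^{\theta b_R}$. For large $R$, (2.1) and the bound $\bar\varphi^q\le q$ give
$$
\mathbb E\|\bar\varphi^q\|_1\le Cb_R,\qquad\mathbb E\|\bar\varphi^q\|_2\le(Cqb_R)^{1/2}.
$$
Apply Proposition 3.8 to $\varphi^q$, with $\delta=b_R/R$ and $s=R/b_R^3$. By Lemma 3.3, these choices are admissible for large $R$, and $\omega(1/s)\le Cb_R^{3d}e^{-b_R}$. The expression in square brackets is therefore at most
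$$
b_R^{-m/2}+\frac{b_R}R+\frac C{b_R}+C\big(b_R^{3d+1}e^{-(1-\theta)b_R}\big)^{1/2},
$$
which tends to zero. Since $h$ and $\beta$ are arbitrary,
$$
\epsilon_R:=\mathbb P\big(\varrho(Z_R(\eta_R^{\varphi^q}),\Phi(\bar\varphi^q))\ge\varepsilon\big)\longrightarrow0 .
$$

Outside this event we have $D_R^\varepsilon(\eta_R^\varphi)\le J$, with $J$ as in (3.7), because $\Phi(\bar\varphi^q)\in\mathcal C$. As $\log q=\theta b_R$, (3.7) gives
$$
\mathbb EG(\eta_R^\varphi)\le\theta b_R\,\mathbb EJ+aNb_R\epsilon_R\le N\,\mathbb E\mathcal L(\varphi)+aNb_R\epsilon_R .
$$
Inserting this in (3.8), we obtain $\Xi_R=o(Nb_R)$. By Markov's inequality,
$$
\mathbb P\big(D_R^\varepsilon(\eta)\ge aN\big)\le\exp(\Xi_R-\theta aNb_R).
$$
It remains to let $\theta\uparrow1$. ∎

For the lower bound we confine the flats to parallel layers. This construction does not use Condition 3.1.

**Proposition 3.12.** *Let $Q$ be arbitrary and let $0<a<a'$. There are $\varepsilon>0$ and $C$ such that, for large $R$,*
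$$
\mathbb P\big(D_R^\varepsilon(\eta)\ge aN\big)\ge\exp(-a'Nb_R-CN).
$$

**Proof.** *Step 1: an inequality valid on $\mathcal C$.* Choose $h\in\mathcal H$ with $h\ge1$ on $\mathbb A_{1/32}$ and $h=0$ off $\mathbb A_{1/16}$. Choose a finite set $V\subset\mathbb Q^d$ such that every vector of length $1/2$ is within $1/16$ of $V$. For $v\in V$, put $h_v(E)=h(E-v)$ and
$$
\Gamma_v(P)=P(e_h)P(e_{h_v})-P(e_{h+h_v}).
$$
These finitely many functions are Lipschitz for $\varrho$, since $h$, $h_v$ and $h+h_v$ belong to $\mathcal H$.

By stationarity, $\Pi_\nu(e_{h_v})=\Pi_\nu(e_h)$. By (2.3) and the subadditivity of $t\mapsto1-e^{-t}$, we have $\Pi_\nu(e_{h+h_v})\ge\Pi_\nu(e_h)^2$. Jensen's inequality now gives
$$
\Gamma_v\le0\quad\text{on }\mathcal C. \tag{3.9}
$$

*Step 2: the event.* By Lemma 3.3 there is a unit vector $u$, depending on $R$, for which the set $G_R=\{L:|p_Lu|\le1/(16r_1R)\}$ satisfies $Q(G_R)\ge ce^{-b_R}$. Let
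$$
S_R=\big\{L+z:\ L\in G_R,\ z\in L^\perp,\ |z|\le r_0R,\ \operatorname{dist}(z\cdot u,\mathbb Z)\le1/16\big\}.
$$
For $L\in G_R$ we have $1/2\le|\pi_Lu|\le1$. So for large $R$ the admissible $z$ have measure at least $cN$, and $\mu(S_R)\ge cNQ(G_R)$.

Put $n=\lfloor a'N\rfloor$. Let $\Omega_R$ be the event that $\eta$ has exactly $n$ flats in $\mathbb A_{r_1R}$, all of them in $S_R$. Then
$$
\mathbb P(\Omega_R)=e^{-\mu(\mathbb A_{r_1R})}\frac{\mu(S_R)^n}{n!}\ge\exp(-a'Nb_R-CN).
$$
Let $n_\xi(x)$ be the number of flats of $\xi$ within distance $1/32$ of $Rx$. Given $\Omega_R$, the $n$ flats are independent with law $\mu(\,\cdot\mid S_R)$. Each passes within $1/32$ of a given point with probability at most $CQ(G_R)/\mu(S_R)\le C/N$. Thus $\mathbb E[n_\eta(x)^2\mid\Omega_R]\le C$ for $x\in W$. By Markov's inequality there is $C_1$ such that
$$
\Omega_R'=\Omega_R\cap\Big\{\int_Wn_\eta(x)^2dx\le C_1\Big\}
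$$
has probability at least $\mathbb P(\Omega_R)/2$.

*Step 3: deletions.* Suppose that $\Omega_R'$ occurs, and let $\xi$ be obtained from $\eta$ by deleting fewer than $aN$ flats. At least $(a'-a)N-1$ flats of $S_R$ remain. Since $B(0,2r_0)\subset W$, each contributes at least $c/N$ to $\int_Wn_\xi\,dx$. As $n_\xi\le n_\eta$, the Cauchy–Schwarz inequality shows that $\lambda_d\{x\in W:n_\xi(x)\ge1\}$ is bounded below. Hence $P=Z_R(\xi)$ satisfies
$$
P(1-e_h)\ge c_1,\qquad P(1-e_{h_v})\ge c_1-C/R\quad(v\in V),
$$
where $c_1>0$ depends neither on $R$ nor on $\xi$.

If $E=L+z\in S_R$ and $y\in E\cap B(0,r_1R)$, then $|y\cdot u-z\cdot u|=|p_Ly\cdot p_Lu|\le1/16$. Therefore $\operatorname{dist}(y\cdot u,\mathbb Z)\le1/8$. Choose $v\in V$ with $|v-u/2|\le1/16$, so that $\operatorname{dist}(v\cdot u,\mathbb Z)\ge7/16$. If, for some $x\in W$, flats of $\xi$ passed within $1/16$ of both $Rx$ and $Rx+v$, we would have
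$$
\operatorname{dist}(v\cdot u,\mathbb Z)\le2\big(\tfrac18+\tfrac1{16}\big)=\tfrac38,
$$
which is impossible. Hence $P\big((1-e_h)(1-e_{h_v})\big)=0$. Expanding the product, we get for large $R$
$$
\Gamma_v(P)=P(1-e_h)\,P(1-e_{h_v})\ge c_1^2/2 .
$$
By (3.9) and the Lipschitz property, $\varrho(P,\mathcal C)\ge\varepsilon$ for a fixed $\varepsilon>0$. Thus $D_R^\varepsilon(\eta)\ge aN$ on $\Omega_R'$. ∎

**Proof of Theorem 3.5.** The quantity $D_R^\varepsilon$ is nondecreasing as $\varepsilon\downarrow0$, and $b_R\to\infty$. The first assertion therefore follows from Propositions 3.11 and 3.12 on letting $a'\downarrow a$.

If $D_R^\varepsilon(\eta)\ge1$, then $\varrho(Z_R(\eta),\mathcal C)\ge\varepsilon$. This gives the lower bound in the second assertion. By (2.4), deleting at most $aN$ flats moves the empirical field by at most $\sum_j2^{-j}(1\wedge C_{h_j}a)$, which is less than $\varepsilon/2$ for small $a$. For such $a$, the inequality $\varrho(Z_R(\eta),\mathcal C)\ge\varepsilon$ implies $D_R^{\varepsilon/2}(\eta)\ge aN$. Proposition 3.11 then gives the upper bound. ∎

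**Proof of Theorem 3.6.** If Condition 3.1 fails, then $b_R$ is bounded, and the estimate follows from Proposition 3.12. The set $\{P:\varrho(P,\mathcal C)\ge\varepsilon\}$ is closed and $I=\infty$ on it. So the large deviation upper bound fails. ∎

## 4 The Cells of a Poisson Hyperplane Tessellation

In this section $k=d-1$, so that $N=R$, and $Q$ has no atoms. The *cells* of $\xi\in\mathcal N$ are the closures of the connected components of the complement of its hyperplanes. Cell counts are not bounded continuous functions of the configuration, so the contraction principle does not apply directly. We overcome this by using the number of vertices, which is determined by $Y_R$.

### 4.1 The Empirical Cell Measure

Let $c(K)$ denote the centroid of a polytope $K$, and let $\mathbb K$ be the set of $d$-dimensional convex polytopes with centroid $0$. We give $\mathbb K$ the topology of Hausdorff convergence together with convergence of the number of facets. The polytopes with a given number of facets form a locally closed set for the Hausdorff metric, so $\mathbb K$ is Polish. The *empirical cell measure* is
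$$
T_R(\xi)=R^{-d}\sum_{\text{cells }K\subset RW}\delta_{K-c(K)} .
$$
It takes values in the space of finite measures on $\mathbb K$, with the weak topology.

For a finite measure $\nu$ on $\mathbb G$, let $\Theta(\nu)(B)$ be the mean number per unit volume, under $\Pi_\nu$, of bounded cells $K$ with $K-c(K)\in B$. This is the cell density times the law of the typical cell.

We use two classical facts [20, Sections 4.4 and 10.3]. First, $\Pi_\nu$-almost surely no $d+1$ hyperplanes have a common point. We call configurations with this property *generic*. Second, the density of bounded cells equals the density of vertices:
$$
\Theta(\nu)(\mathbb K)=\frac1{d!}\int|\det(u_1,\dots,u_d)|\,\nu(dL_1)\cdots\nu(dL_d), \tag{4.1}
$$
where $u_i$ is a unit normal of $L_i$. Both sides vanish if the normals do not span $\mathbb R^d$. Put
$$
\Theta_g=\int_W\Theta(Q_x^g)\,dx .
$$

**Theorem 4.1.** *If $Q$ has no atoms, then $T_R(\eta)$ satisfies the LDP with speed $R$ and rate function*
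$$
T\longmapsto\inf\{H(g):\Theta_g=T\}.
$$

**Corollary 4.2.** *Let $\mathbb K_j\subset\mathbb K$ be the set of polytopes with $j$ facets, and let $t_j=\Theta(Q)(\mathbb K_j)$. The number of cells in $RW$ with $j$ facets, divided by $R^d$, satisfies the LDP with speed $R$ and rate function*
$$
I_j(t)=\inf\{H(g):\Theta_g(\mathbb K_j)=t\}.
$$
*This function vanishes only at $t_j$. If $t_j>0$, it is finite on $[0,\infty)$.*

The case $d=2$, $j=3$ is the number of triangles in a Poisson line tessellation.

### 4.2 Proof of Theorem 4.1

**Lemma 4.3.** *(a) Suppose that $\xi_R$ are generic, that $Y_R(\xi_R)\to g\mu$, and that $Z_R(\xi_R)\to\Phi(g)$. Then $T_R(\xi_R)\to\Theta_g$.*

*(b) The map $\varphi\mapsto\Theta_{\bar\varphi}$ is continuous on each $S^n$.*

**Proof.** *Step 1: total mass.* For a convex body $B$, let $\Delta(B)\subset\mathbb A^d$ be the set of $d$-tuples with linearly independent normals whose intersection point lies in $B$. This set is relatively compact. A tuple in its boundary either has its intersection point in $\partial B$, or has dependent normals and a common point. Both possibilities are $\mu^{\otimes d}$-null.

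Let $V_R(B)$ be the number of vertices of $\xi_R$ in $RB$, divided by $R^d$. Then
$$
V_R(B)=\frac{Y_R(\xi_R)^{\otimes d}(\Delta(B))}{d!}\longrightarrow\frac{(g\mu)^{\otimes d}(\Delta(B))}{d!}=\int_B\Theta(Q_x^g)(\mathbb K)\,dx<\infty. \tag{4.2}
$$
For the last equality we changed variables from the $d$ signed distances to the intersection point, and used (4.1).

Choose a vertical direction for which no edge of $\xi_R$ is horizontal. The $d$ hyperplanes through a vertex form $2^d$ cones, and exactly one of these has the vertex as its lowest point. So distinct bounded cells have distinct lowest vertices. Hence
$$
\limsup_{R\to\infty}T_R(\xi_R)(\mathbb K)\le\lim_{R\to\infty} V_R(W)=\Theta_g(\mathbb K). \tag{4.3}
$$

*Step 2: a lower bound.* Let $\psi\ge0$ be bounded and continuous on $\mathbb K$, and let $\rho$ be a continuous probability density supported in $B(0,1)$. For $r>0$ define
$$
F_r(\xi)=\sum_K\rho(c(K))\,\psi(K-c(K)).
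$$
The sum runs over cells of diameter less than $r$, each of whose vertices lies on exactly $d$ hyperplanes of $\xi$, counted with multiplicity.

Such a cell is a simple polytope. Any hyperplane of $\xi$ that meets it contains one of its vertices, and so supports a facet. The cell therefore persists under small perturbations of $\xi$, and varies continuously with the same number of facets. It follows that $F_r$ is lower semicontinuous on $\mathcal N$. By monotone convergence,
$$
\sup_r\Phi(g)(F_r)=\Theta_g(\psi). \tag{4.4}
$$

A cell $K$ of $\xi_R$ contributes at most $R^{-d}\psi(K-c(K))$ to $Z_R(\xi_R)(F_r)$. If it contributes but is not contained in $RW$, then its lowest vertex is within $r+2$ of $\partial(RW)$. There are $o(R^d)$ such vertices, as we see by applying (4.2) to $(1\pm t)W$ and letting $t\downarrow0$. Thus
$$
\liminf_{R\to\infty}T_R(\xi_R)(\psi)\ge\liminf_{R\to\infty}Z_R(\xi_R)(F_r)\ge\Phi(g)(F_r).
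$$
By (4.4), $\liminf T_R(\xi_R)(\psi)\ge\Theta_g(\psi)$. Applying this to $\psi$ and to $\sup\psi-\psi$, and using (4.3), proves (a).

*Step 3: continuity.* By (4.4) and Proposition 3.9, the function $\varphi\mapsto\Theta_{\bar\varphi}(\psi)$ is lower semicontinuous on $S^n$. The total mass $(\bar\varphi\mu)^{\otimes d}(\Delta(W))/d!$ is continuous, because $\Delta(W)$ has null boundary. The same argument with $\psi$ and $\sup\psi-\psi$ gives (b). ∎

**Proof of Theorem 4.1.** We apply Theorem 2.2 with $\mathcal G(\varphi)=\Theta_{\bar\varphi}$. Hypothesis (a) is Lemma 4.3(b).

Let $\varphi_R$ be as in hypothesis (b). Since $\varphi_R$ is bounded, $\eta_R^{\varphi_R}$ is contained in a stationary Poisson hyperplane process, and so is almost surely generic. Along any sequence $R\to\infty$, the Skorokhod representation theorem lets us assume that the convergence in Proposition 3.10 holds almost surely. The measure $Y_R(\xi)$ determines $\xi$, so the configurations are also defined on the new probability space. Lemma 4.3(a) now gives $T_R(\eta_R^{\varphi_R})\to\Theta_{\bar\varphi}$. This verifies hypothesis (b). The rate function is identified as in the proof of Theorem 3.4. ∎

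**Proof of Corollary 4.2.** The set $\mathbb K_j$ is both open and closed, so the contraction principle gives the LDP. By the compactness of $S^n$ and Lemma 4.3(b), the infimum defining $I_j(t)$ is attained when it is finite. Since $H(g)=0$ only for $g=1$, the only zero of $I_j$ is $t_j$.

If $t_j>0$, let $g$ equal $(t/t_j)^{1/d}$ on the hyperplanes that meet $W$, and $1$ elsewhere. Then $H(g)<\infty$, and $\Theta_g(\mathbb K_j)=t$ by scaling. ∎

## 5 Appendix

### 5.1 Proof of Lemma 2.3

Weak convergence $P_n\to P$ in $\mathcal P(\mathcal N)$ is equivalent to $P_n(e_h)\to P(e_h)$ for all $h\in C_c^+(\mathbb A)$ [15, Chapter 4]. It suffices to deduce this from convergence on $\mathcal H$.

Let $h$ vanish off $\mathbb A_r$, with $r$ rational. Choose $h_0\in\mathcal H$ with $h_0\ge1$ on $\mathbb A_r$. For rational $t>0$ we have $P_n(e_{th_0})\to P(e_{th_0})$, and the limit tends to one as $t\downarrow0$. Hence the laws of $\xi(\mathbb A_r)$ under $P_n$ are tight. If $h'\in\mathcal H$ vanishes off $\mathbb A_r$, then
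$$
|e_h(\xi)-e_{h'}(\xi)|\le1\wedge\big(\xi(\mathbb A_r)\sup|h-h'|\big).
$$
Letting $h'\to h$ uniformly gives $P_n(e_h)\to P(e_h)$. ∎

### 5.2 Proof of Lemma 3.3

Suppose first that $ts\le1/2$, and let $|u|=1$. Choose an $(s/2)$-net $u_1,\dots,u_n$ of the ball $B(u,ts)$, with $n\le Ct^d$. If $|p_Lu|\le ts$, then $\pi_Lu$ lies in this ball, so $|p_Lu_i|\le s/2$ for some $i$. Since $|u_i|\ge1/2$, the unit vector $u_i/|u_i|$ has a projection onto $L$ of length at most $s$. Therefore $\omega(ts)\le n\,\omega(s)$.

Now suppose that $ts>1/2$. The unit sphere has an $s$-net with at most $C(1+1/s)^d\le Ct^d$ points. Every $L$ is orthogonal to some unit vector, and so satisfies $|p_Lu_i|\le s$ for some point $u_i$ of the net. Thus $\omega(ts)\le1\le Ct^d\omega(s)$. This proves the first assertion. Taking $t=R$ and $s=1/R$ gives the bound on $b_R$.

If Condition 3.1 fails, then $\omega$ is bounded below by a positive constant, so $b_R$ is bounded. Conversely, suppose that the nondecreasing function $b_R$ is bounded. Then there are unit vectors $u_j$ with $Q\{|p_Lu_j|\le1/j\}\ge c$. Any limit point $u$ of these vectors satisfies $Q\{|p_Lu|\le s\}\ge c$ for all $s>0$. Hence $Q\{L\perp u\}\ge c$, and Condition 3.1 fails. ∎
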